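\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,shuffle,a4wide,hyperref}

\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\be}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\dpt}{\operatorname{dpt}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\ofz}{\overline{\mathfrak z}}
\newcommand{\sh}{\shuffle}
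\newcommand{\hD}{\widehat\Delta}
\newcommand{\z}{\zeta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Shuffle renormalization at all integer points]{The Hopf algebra of ($q$)multiple polylogarithms\\ with arbitrary integer arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebrahimi-Fard, Manchon and Singer constructed shuffle Hopf algebras for multiple polylogarithms and their $q$-analogues at non-positive arguments. We extend both to arguments of any sign. The algebraic Birkhoff decomposition then gives multiple zeta values at all integer points which satisfy the shuffle relations and extend both the convergent values and the known values at non-positive points. We show that full agreement with the meromorphic continuation is impossible, and that the same values appear in the asymptotic expansion of the $q$-analogues.
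\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bk=(k_1,\ldots,k_n)\in\bZ^n$ and $K_i:=k_1+\cdots+k_i$. The index $\bk$ has depth $n$ and weight $\wt(\bk):=K_n$. For $|t|<1$ and $|q|<1$ the series
\begin{align*}
 \Li_{\bk}(t):=\sum_{m_1>\cdots>m_n>0}\frac{t^{m_1}}{m_1^{k_1}\cdots m_n^{k_n}},\qquad
 \ofz_q(\bk):=\sum_{m_1>\cdots>m_n>0}\frac{q^{m_1}}{(1-q^{m_1})^{k_1}\cdots(1-q^{m_n})^{k_n}}
\end{align*}
define the \emph{multiple polylogarithm} (MPL) and the modified \emph{$q$-multiple zeta value} ($q$MZV) of Ohno, Okuda and Zudilin \cite{OOZ}. We call $\bk$ \emph{convergent} if $K_i>i$ for $1\le i\le n$. The \emph{multiple zeta value} (MZV) $\z(\bk):=\Li_\bk(1)$ is then finite. Let $\cZ$ be the $\bQ$-algebra generated by the convergent MZVs with positive arguments.

Both families of series multiply according to shuffle products, which are defined for arguments of any sign \cite{CEM,EMS}. They are encoded by two commutative word algebras, $\cB_0$ for MPLs and $\cB_{-1}$ for $q$MZVs. The main result of Ebrahimi-Fard, Manchon and Singer \cite{EMS} is that the words with non-positive arguments form connected graded Hopf algebras $\cH_0$ and $\cH_{-1}$. The Connes--Kreimer decomposition then produces renormalized MZVs at non-positive integers which respect the shuffle product.

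One would like to have the same at all integer points, in agreement with the meromorphic continuation of $\z$ wherever the latter is regular. This problem is recorded in the introduction of \cite{Ko}. A Hopf algebra for the $q$-shuffle product and a renormalized limit $q\to1$ are asked for at the end of \cite{CEM}. Our results are as follows.

\begin{theorem}\label{theo:intro}~
\begin{enumerate}[a)]
 \item The algebras $\cB_0$ and $\cB_{-1}$ are connected Hopf algebras, graded by depth, with Hopf subalgebras $\cH_0$ and $\cH_{-1}$. There is a decomposition of Hopf algebras $\cB_0\cong\cD\otimes\cC$, where $\cC$ is spanned by the convergent words.
 \item The Birkhoff decomposition on $\cB_0$ defines numbers $\z_+(\bk)\in\cZ$ for all integer indices. They satisfy the shuffle relations. They coincide with the values of \cite{EMS} at non-positive indices, with the shuffle-regularized MZVs at positive indices, and with $\z(\bk)$ at all convergent indices.
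 \item They also coincide with the meromorphic continuation at every regular point of depth at most two, except where $k_1\le0$ and $k_1+k_2\ge3$. At each of these exceptional points the shuffle relations contradict the meromorphic continuation.
 \item As $q=e^{-z}\to1$, the asymptotic expansion of the $q$MZVs with integer arguments is the convolution of a singular factor, lying in $z^{-n}\bR[\log z]$ in depth $n$, with a regular factor whose leading coefficients are the $\z_+(\bk)$.
\end{enumerate}
\end{theorem}

So the problem in its strongest form has no solution. In Theorem \ref{theo:sharp} we show, in higher depth as well, that none of the remaining families of regular points can be added. We do not exclude agreement at some points of two of these families.

The coproduct of \cite{EMS} cannot be extended by its defining formulas, because they lead to infinite sums (Remark \ref{rem:naive}). We first keep these sums. They expand a function when some of its variables are small, as in the Taylor subtractions of the BPHZ method and in the expansion by regions of Feynman integrals \cite{BS}. Power counting then produces two quotients $\cD$ and $\cC$ on which the sums are finite.

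\begin{remark}
We describe the closest earlier work. Guo, Hu, Xiang and Zhang built a shuffle Hopf algebra for positive arguments \cite{GHXZ1}, and a duality with the non-positive case is studied in \cite{GXZ}. We do not claim that our coproduct restricts to theirs. For mixed signs, the convergent words are known to be closed under the shuffle product \cite{GHXZ2,Fan}, and explicit product formulas are given in \cite{Ki}. Komiyama and Shinohara \cite{KS} proved the shuffle relations at all integer points for the desingularized values. These do not extend the MZVs, since in depth one they equal $(1-k)\z(k)$. For the $q$-shuffle product, a coproduct at arbitrary integer arguments is obtained in \cite{EMS2} from an infinitesimal bialgebra, by a different rule from the one defining $\cH_{-1}$. For the quasi-shuffle product, renormalization was carried out in \cite{GZ,MP}, and all solutions were classified in \cite{EMSZ}. The last paper is the model for Corollary \ref{cor:all}.
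\end{remark}

Section \ref{sect:mero} sorts the integer points at which $\z$ is regular. The Hopf algebras are constructed in Section \ref{sect:alg}. Section \ref{sect:ren} treats the renormalization of MZVs and then of $q$MZVs.

\section{Meromorphic Continuation at Integer Points}\label{sect:mero}

\begin{theorem}[\cite{AET}]
The function $\z(s_1,\ldots,s_n)$ continues meromorphically to $\bC^n$. Its singularities are the hyperplanes $s_1=1$, $s_1+s_2\in\{2,1,0,-2,-4,\ldots\}$ and $s_1+\cdots+s_i\in\bZ_{\le i}$ for $i\ge3$.
\end{theorem}

We call an integer point outside these hyperplanes \emph{regular}. The regular points fall into four families:
\begin{itemize}
 \item[(R0)] $\bk$ is convergent; or $n=1$ and $k_1\le0$; or $n=2$, $k_1\ne1$ and $K_2$ is odd and negative.
 \item[(R1)] $n\ge2$, $k_1\le0$, and $K_i>i$ for $i\ge2$.
 \item[(R2)] $n\ge3$, $k_1\le0$, $K_2$ is odd and negative, and $K_i>i$ for $i\ge3$.
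 \item[(R3)] As in (R2), but with $k_1\ge2$.
\end{itemize}

\begin{lemma}\label{lem:hurwitz}
Let $(-a,k_2,\bl)$ be of type {\rm(R1)} or {\rm(R2)}. Omitting the terms with $\z(-i)=0$, we have
\begin{align}\label{eq:hurwitz}
 \z(-a,k_2,\bl)=\sum_{i=0}^a\binom ai\z(-i)\z(k_2-a+i,\bl)-\frac{\z(k_2-a-1,\bl)}{a+1}.
\end{align}
\end{lemma}

\begin{proof}
Replace $k_2$ by a variable of large real part. The sum over $m_1>m_2$ is a Hurwitz zeta function of $s_1$, whose value at $-a$ is
$\sum_i\binom ai\z(-i)m_2^{a-i}-m_2^{a+1}/(a+1)$. This gives the identity, which we continue back to $k_2$. All remaining points are regular, since $k_2-a+i=1$ forces $i$ to be even and positive.
\end{proof}

\section{Algebraic Constructions}\label{sect:alg}

\subsection{Words as symmetric functions}

We use a symmetrized form of the fractions of \cite{GX,GHXZ1}. The \emph{depth} of a symmetric function on $(0,\infty)^n$ is $n$. For $F$ and $G$ of depths $a$ and $b$ put
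\[
 (F\sh G)(x_1,\ldots,x_{a+b}):=\sum_{A\sqcup B=\{1,\ldots,a+b\},\ |A|=a}F(x_A)G(x_B),\qquad x_A:=(x_i)_{i\in A}.
\]
This product is commutative and associative, with unit $\be$ of depth zero. The projection to depth zero is denoted by $\varepsilon$. Sums of products of elements of positive depth are called \emph{decomposable}.

Let $y$ be the constant function $1$ of depth one. Let $d$ be multiplication by $x_1+\cdots+x_n$. It is a derivation, with inverse $j$ in positive depth. For functions $g_i$ of one variable set
\[
 [g_1|\cdots|g_n]:=\sum_{\sigma\in S_n}\prod_{i=1}^ng_i(x_{\sigma(i)}+\cdots+x_{\sigma(n)})=g_1(d)\big(y\sh[g_2|\cdots|g_n]\big).
\]
We write $[\bk]$ if $g_i=x^{-k_i}$, and $[\bk]_{-1}$ if $g_i=(1-e^{-x})^{-k_i}$.

The word algebras of \cite[\S3.1, \S3.2]{EMS} are spanned by the empty word and the words $d^{-k_1}y\cdots d^{-k_n}y$. Their products are defined by recursions expressing that $yw=y\sh w$ and that the invertible letter $d$ satisfies
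\[
 d(u\sh v)=du\sh v+u\sh dv+\lambda\,du\sh dv,\qquad\lambda=0\text{ or }-1.
\]
For $\lambda=0$ this rule is imposed by passing to a quotient. As in the proofs of \cite{EMS}, the ideal is understood to be stable under $d$ and $d^{-1}$. Our operators $d$ and $1-e^{-d}$ satisfy the two rules. Hence sending words to $[\bk]$, respectively $[\bk]_{-1}$, defines algebra morphisms. From now on $\cB=\cB_0$ and $\cB_{-1}$ denote their images. We shall see that both morphisms are injective.

The Hopf algebra $\cH_\lambda$ of \cite{EMS} is generated by the primitive words $d^ky$, $k\ge0$. Their images $x^k$, respectively $(1-e^{-x})^k$, are algebraically independent, because their products are non-zero multiples of monomial symmetric functions. So $\cH_\lambda$ is identified with the span of the non-positive words in $\cB_\lambda$.

The algebra $\cB$ is also graded by the degree of homogeneity, with $\deg[\bk]=-\wt(\bk)$. The \emph{degree of divergence} of a homogeneous element is
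\[
 \omega(f):=\dpt(f)+\deg(f).
\]
For a non-empty index put $\nu(\bk):=\max_{1\le i\le n}(i-K_i)$, so that $\bk$ is convergent if and only if $\nu(\bk)<0$. Put $\mu(\bk):=\max(0,\nu(\bk))$ and $\mu(\emptyset):=0$. For $c\ge0$ let $W_c$ be the span of the $[\bk]$ with $\mu(\bk)\le c$.

\begin{lemma}\label{lem:filt}
We have $W_c\sh W_{c'}\subseteq W_{c+c'}$.
\end{lemma}

\begin{proof}
For $a,b\in\bZ$, the fraction $s^{-a}t^{-b}$ is a linear combination of terms $(s+t)^{-l}t^{l-a-b}$ with $l\ge a$ and $(s+t)^{-l}s^{l-a-b}$ with $l\ge b$. If $a\le0$, expand $((s+t)-t)^{-a}$, and similarly if $b\le0$. Otherwise iterate $\frac1{st}=\frac1{s+t}(\frac1s+\frac1t)$.

Thus $[a,\mathbf u]\sh[b,\mathbf v]$ is a combination of terms $j^l(y\sh[\mathbf u]\sh[a+b-l,\mathbf v])$ with $l\ge a$, and of the symmetric ones. By induction on the total depth, such a term is a combination of words $[l,\mathbf w]$ with $\mu(\mathbf w)\le\mu(\mathbf u)+\mu(b,\mathbf v)+l-a$. Then
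$\mu(l,\mathbf w)=\max(0,1-l+\mu(\mathbf w))\le\mu(a,\mathbf u)+\mu(b,\mathbf v)$.
\end{proof}

\subsection{The expansion map $\hD$}

Let $\cF$ be the Fr\'echet algebra of smooth real functions on $[0,\infty)$ for which the seminorms $\sup_xe^{-\epsilon x}|g^{(r)}(x)|$, $\epsilon>0$, $r\ge0$, are finite. Let $\cG$ be the real span of $\be$ and all $[g_1|\cdots|g_n]$ with $g_i\in\cF[1/x]$. It contains $\cB$ and $\cB_{-1}$.

For $F\in\cG$ of depth $n=a+b$ consider the asymptotic expansion
\[
 F(x_1,\ldots,x_a,\tau x_{a+1},\ldots,\tau x_n)\sim\sum_{r\gg-\infty}\tau^r\Delta^r_{a,b}F\qquad(\tau\to0^+).
\]
We define $\hD F$ to be the formal sum of all $\Delta^r_{a,b}F$.

\begin{lemma}\label{lem:exp}~
\begin{enumerate}[(i)]
 \item Each $\Delta^r_{a,b}F$ lies in $\cG\otimes\cB$, with right factors of degree $r$. It lies in $\cB_\lambda\otimes\cB$ if $F\in\cB_\lambda$.
 \item The map $\hD$ is multiplicative on $\cB_\lambda$, and $(\hD\otimes\Id)\hD=(\Id\otimes\hD)\hD$. In the terms $F_1\otimes F_2\otimes F_3$ of this iterate, $\deg F_3$ and $\deg F_2+\deg F_3$ are bounded below.
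 \item On $\cB$ the map $\hD$ has counit $\varepsilon$, preserves $\omega$, and satisfies $\hD d=(d\otimes\Id+\Id\otimes d)\hD$.
 \item The left factors of positive depth in $\hD[\bk]$ satisfy $\omega\le\nu(\bk)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplicativity follows by expanding each summand in the definition of $\sh$. For the same reason $\hD(y\sh F)=(y\otimes\be+\be\otimes y)\sh\hD F$ on $\cG$. On the components with $a\ge1$, Taylor's formula gives
\begin{align}\label{eq:taylor}
 \hD(g(d)F)=\sum_{i\ge0}\frac1{i!}\big(g^{(i)}(d)\otimes d^i\big)\hD F.
\end{align}
On those with $a=0$ one applies the Laurent series of $g$ at zero, evaluated at $d$, to the right factor. The algebras $\cF[1/x]$, $\bQ[x^{\pm1}]$ and $\bQ[(1-e^{-x})^{\pm1}]$ are stable under differentiation, so (i) follows by induction on the depth.

At the point $(x_A,\tau x_B,\tau\tau'x_C)$, every factor $g_i(\cdots)$ expands as a monomial in $\tau^{\pm1},\tau'^{\pm1}$ times a power series in $\tau,\tau'$. Both iterates of $\hD$ list the coefficients of the resulting expansion of $F$. The exponents of $\tau'$ and $\tau$ are $\deg F_3$ and $\deg F_2+\deg F_3$. This proves (ii), and (iii) is immediate.

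For (iv) take the summand of $[\bk]$ indexed by $\sigma$, and let $i$ be the largest index with $\sigma(i)\le a$. The first $i$ factors are regular at $\tau=0$, and the others are proportional to $\tau^{K_i-K_n}$ in total. So the left factors have degree at most $-K_i$, and their depth is $a\le i$.
\end{proof}

We use Sweedler's notation $\hD F=\sum F'\otimes F''$, with $F''$ homogeneous.

\begin{remark}\label{rem:naive}
On $\cH_0$ the sum $\hD$ is finite and equals the coproduct of \cite{EMS}. No coproduct $\cB\to\cB\otimes\cB$ of a bialgebra graded by depth can satisfy the rule for $d$ in (iii). Indeed, $d[1,0]=y\sh y$, so the component of depth $(1,1)$ in the coproduct of $[1,0]$ would be a Laurent polynomial $T$ with $(x_1+x_2)T=2$.
\end{remark}

\subsection{The Hopf algebra $\cB_0$}

Let $\cD$ be the quotient of $\cB$ by the ideal generated by the homogeneous elements with $\omega<0$. Let $\cC$ be the quotient by the ideal generated by the homogeneous elements of positive depth with $\omega\ge0$. Denote the projections by $\pi_\cD$ and $\pi_\cC$. In $\hD f$ the numbers $\omega(f')$ are bounded above. Therefore
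\[
 \delta:=(\pi_\cD\otimes\Id)\hD\colon\cB\to\cD\otimes\cB,\qquad
 \Theta:=(\pi_\cD\otimes\pi_\cC)\hD\colon\cB\to\cD\otimes\cC
\]
are given by finite sums. Both are algebra morphisms.

\begin{theorem}\label{theo:hopf}~
\begin{enumerate}[a)]
 \item The map $\hD$ induces connected graded Hopf algebra structures on $\cD$ and $\cC$.
 \item The map $\Theta$ is an isomorphism of algebras. Transporting the coproduct of $\cD\otimes\cC$, we obtain a connected graded Hopf algebra $(\cB,\sh,\Delta)$. It has $\cH_0$ as a Hopf subalgebra, and $(\pi_\cD\otimes\Id)\Delta=\delta$.
 \item The Hopf subalgebra $\Theta^{-1}(\be\otimes\cC)$ is spanned by $\be$ and the convergent words.
\end{enumerate}
\end{theorem}

\begin{proof}
a) The sums $(\pi_\cD\otimes\pi_\cD)\hD f$ and $(\pi_\cC\otimes\pi_\cC)\hD f$ are finite, because $\omega(f')$ must lie between $0$ and $\omega(f)$. If $\omega(f)<0$, then each term of $\hD f$ has a factor with $\omega<0$. If $f$ has positive depth and $\omega(f)\ge0$, then each term has a factor with these two properties. So the two algebra morphisms descend to $\cD$ and $\cC$. By Lemma \ref{lem:exp} we obtain connected graded bialgebras, hence Hopf algebras.

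b) The indecomposables of $\cD$ and of $\cC$ are the parts $\omega\ge0$ and $\omega<0$ of the indecomposables of $\cB$. In positive depth $\Theta f\equiv\pi_\cD f\otimes\be+\be\otimes\pi_\cC f$ modulo decomposables. So $\Theta$ is bijective on indecomposables, and therefore onto.

By Leray's theorem \cite[Theorem 7.5]{MM}, a connected graded commutative Hopf algebra over $\bQ$ is freely generated by any graded complement of its decomposables in positive degree. Thus $\Theta$ has a graded multiplicative section. The section is bijective on indecomposables, so it is onto as well. Hence $\Theta$ is bijective.

Elements of depth one are primitive for $\Delta$, which gives the claim on $\cH_0$. Coassociativity of $\hD$ yields
\begin{align}\label{eq:coact}
 (\Id\otimes\Theta)\delta=(\Delta_\cD\otimes\Id)\Theta.
\end{align}
By construction $(\pi_\cD\otimes\Id)\Delta$ satisfies the same equation, so it equals $\delta$.

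c) Say that a tensor \emph{reaches} $c$ if it has a non-zero homogeneous component whose first factor has positive depth and $\omega\ge c$. We first show:
\begin{align}\label{eq:reach}
 \text{if $c\ge0$ and $\hD f$ reaches $c$, then $\Theta f$ reaches $c$.}
\end{align}
Since $\Theta$ is injective and $\omega<0$ on $\cC$ in positive depth, $(\Theta\otimes\Id)\hD f$ reaches $c$. This tensor equals $(\Id\otimes(\pi_\cC\otimes\Id)\hD)\delta f$, so $\delta f$ reaches $c$. By \eqref{eq:coact} so does $(\Delta_\cD\otimes\Id)\Theta f$. As $\omega\ge0$ on $\cD$, so does $\Theta f$.

Next we prove by induction on $n=\dpt(f)\ge1$, for all $c\in\bZ$:
\begin{align}\label{eq:span}
 \text{if $\hD f$ does not reach $c+1$, then $f$ is a combination of words with $\nu\le c$.}
\end{align}
The case $n=1$ is clear. Let $n\ge2$. By Lemma \ref{lem:exp}(iii) we may replace $(f,c)$ by $(d^Nf,c+N)$, since applying $j^N$ lowers $\nu$ by $N$. Taking $N$ large, we may assume that $c\ge0$ and, by the Leibniz rule, that $f$ is decomposable.

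Grade $\cD\otimes\cC$ by the value of $\omega$ on the first factor. Then $\Theta f$ is decomposable and has only components of grade at most $c$. Hence $f=\sum u_i\sh v_i$, where $u_i,v_i$ have positive depth and $\Theta u_i,\Theta v_i$ have grades $c_i,c_i'\ge0$ with $c_i+c_i'\le c$. By \eqref{eq:reach} and induction, $u_i\in W_{c_i}$ and $v_i\in W_{c_i'}$. Lemma \ref{lem:filt} gives $f\in W_c$, which proves \eqref{eq:span}.

If $f$ has positive depth and $\Theta f\in\be\otimes\cC$, then \eqref{eq:reach} and \eqref{eq:span} show that $f$ is a combination of words with $\nu\le-1$. The converse follows from Lemma \ref{lem:exp}(iv).
\end{proof}

\begin{corollary}\label{cor:free}
The algebra $\cB$ is a polynomial algebra, and it is isomorphic to the word algebra of \cite{EMS} for $\lambda=0$.
\end{corollary}

\begin{proof}
The first claim was seen above. The morphism from words to $\cB$ is injective in depth at most one. Suppose that it is injective in depth less than $n$, and lift the free generators of these depths. Let $w$ of depth $n$ lie in the kernel. For large $N$ the element $d^Nw$ is decomposable, hence a polynomial in the lifted generators. This polynomial is zero, because its image vanishes. So $d^Nw=0$ and $w=0$.
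\end{proof}

\subsection{The Hopf algebra $\cB_{-1}$}

Here there is no grading by weight. We double the alphabet instead, as one does for quasi-symmetric functions.

\begin{theorem}\label{theo:qhopf}
The $[\bk]_{-1}$ are linearly independent. Those with $k_1\ge1$ span, together with $\be$, a connected graded Hopf algebra $\cQ$, and multiplication $\cH_{-1}\otimes\cQ\to\cB_{-1}$ is bijective. Hence $\cB_{-1}$ is a connected graded Hopf algebra with Hopf subalgebra $\cH_{-1}$.
\end{theorem}

\begin{proof}
Expand in the $e^{-x_i}$, and replace $e^{-i_1x_1-\cdots-i_nx_n}$ by $y_{i_1}\cdots y_{i_n}/n!$. This embeds $\cB_{-1}$ in the algebra of formal series in commuting variables $y_0,y_1,\ldots$, with
\[
 [\bk]_{-1}=\sum_{0\le i_1\le\cdots\le i_n}c_{k_1}(i_1)c_{k_2}(i_2-i_1)\cdots c_{k_n}(i_n-i_{n-1})\,y_{i_1}\cdots y_{i_n},
\]
where $\sum_ic_k(i)X^i=(1-X)^{-k}$. The $c_k$ with $k\le0$ form a basis of the space $\cE$ of finitely supported sequences. Those with $k\ge1$ form a basis of the space $\cP$ of polynomial sequences. So the words are independent, and the part of depth $n$ is $(\cE\oplus\cP)^{\otimes n}$.

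Let $E$ be the shift $y_i\mapsto y_{i+1}$. For monomials $\mathfrak a,\mathfrak b$, the coefficient of $\mathfrak a\cdot E^M\mathfrak b$ in $F\in\cB_{-1}$ is a polynomial $P_{\mathfrak a,\mathfrak b}(M)$ for large $M$. Put
\[
 \gamma F:=\sum_{\mathfrak a,\mathfrak b}P_{\mathfrak a,\mathfrak b}(0)\,\mathfrak a\otimes\mathfrak b.
\]
For large $M$, a factorization of $\mathfrak a\cdot E^M\mathfrak b$ is a pair of factorizations of $\mathfrak a$ and $\mathfrak b$. Hence $\gamma$ is multiplicative.

For $a<n$, the component of depth $(a,n-a)$ of $\gamma[\bk]_{-1}$ vanishes if $k_{a+1}\le0$. Otherwise it is obtained by cutting the monomial after $y_{i_a}$, replacing the condition $i_{a+1}\ge i_a$ by $i_{a+1}\ge0$, and reading $c_{k_{a+1}}(i_{a+1}-i_a)$ as a polynomial (with $i_0=0$). Now $i_a$ is the sum of the first $a$ gaps, and $\cE$ and $\cP$ are $\cP$-modules. Therefore $\gamma\cB_{-1}\subseteq\cB_{-1}\otimes\cQ$ and $\gamma\cQ\subseteq\cQ\otimes\cQ$. The same description shows that $\gamma F=F\otimes\be$ if and only if $F\in\bigoplus_n\cE^{\otimes n}=\cH_{-1}$.

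We have $(\Id\otimes\varepsilon)\gamma=\Id$, while $(\varepsilon\otimes\Id)\gamma$ is a multiplicative projection onto $\cQ$. In particular $\cQ$ is a subalgebra. The coefficient of $\mathfrak a\cdot E^M\mathfrak b\cdot E^{M'}\mathfrak c$ in $F$ is a polynomial in $(M,M')$ when $M$ and $M'-M$ are large, and both iterates of $\gamma$ evaluate it at $(0,0)$. So $\gamma$ is coassociative.

Thus $\cQ$ is a connected graded Hopf algebra, and $\cB_{-1}$ is a right Hopf module over it with coinvariants $\cH_{-1}$. A Hopf module is the tensor product of its coinvariants with the Hopf algebra \cite[Theorem 4.1.1]{Sw}, which concludes the proof.
\end{proof}

\section{Renormalization at All Integer Points}\label{sect:ren}

\subsection{Regularized characters}

For $F\in\cG$ of depth $n$ and $z>0$ put
\[
 \Sigma(F):=\frac1{n!}\sum_{l_1,\ldots,l_n\ge1}F(zl_1,\ldots,zl_n)\,e^{-z(l_1+\cdots+l_n)}.
\]
The map $\Sigma$ is multiplicative on $\cB_\lambda$, and
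\[
 \Sigma[g_1|\cdots|g_n]=\sum_{m_1>\cdots>m_n>0}e^{-zm_1}g_1(zm_1)\cdots g_n(zm_n).
\]
In particular $\Sigma[\bk]=z^{-\wt(\bk)}\Li_\bk(e^{-z})$, and $\Sigma[\bk]_{-1}=\ofz_q(\bk)$ with $q=e^{-z}$. Let $L:=\log z$ and $\cR:=\bR[L]((z))$.

\begin{lemma}\label{lem:asym}
As $z\to0^+$, the sum $\Sigma[g_1|\cdots|g_n]$ has an asymptotic expansion in $\cR$. For each $k\ge0$, its coefficients are separately continuous in the $g_i\in x^{-k}\cF$.
\end{lemma}

\begin{proof}
Call a sequence $a(m)$ \emph{tame} if it has an asymptotic expansion in $\bR((1/m))[\log m]$. Products and partial sums of tame sequences are tame. Let $\cM$ consist of the functions of $(m,z)\in\bN\times(0,1)$ which, for every $J$, are a finite sum of terms
\[
 z^iL^la(m)g(zm),\qquad i\in\bZ,\ l\ge0,\ a\text{ tame},\ g\in\cF,
\]
plus an error that is $O(z^Je^{\epsilon zm})$ for every $\epsilon>0$. Since $m=O(z^{-1}e^{\epsilon zm})$, multiplying an error by $g(zm)$ with $g\in\cF[1/x]$, or summing it over $m'<m$, only costs a fixed power of $z$. So $\cM$ is stable under these multiplications.

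We show that $\sum_{m'<m}a(m')g(zm')$ lies in $\cM$, so that $\cM$ is stable under partial sums. Fix a large $M$. Write $g$ as a polynomial plus $x^{2M+1}\tilde g$ with $\tilde g\in\cF$. The polynomial contributes tame sequences times powers of $z$. In the other part write $a(m)$ as a finite combination of $m^c\log^lm$ with $c\ge-M$, plus $O(m^{-M})$. The last term contributes $O(z^{M-1}e^{\epsilon zm})$.

There remain sums $z^{-c}L^{l'}\sum_{m'<m}u(zm')$, where $c$ is bounded above independently of $M$ and $u=x^p(\log x)^{l''}\tilde g$ with $p>M$. By the Euler--Maclaurin formula, the inner sum is a combination of $z^{-1}\int_0^xu$ and the $z^ru^{(r)}(x)$, $r<M$, at $x=zm$, up to $O(z^{M-1}e^{\epsilon x})$. The derivatives lie in $\cF[\log x]$. So does the integral, as one sees by rescaling it to $[0,1]$. Since $\log x=L+\log m$, the claim follows.

Therefore $\Sigma[g_1|\cdots|g_n]=\sum_me^{-zm}A(m,z)$ with $A\in\cM$, and it suffices to expand $\sum_ma(m)g(zm)e^{-zm}$. Its Mellin transform is
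\[
 \sum_{m\ge1}a(m)m^{-s}\cdot\int_0^\infty g(x)e^{-x}x^{s-1}dx.
\]
In any right half-plane, the first factor is a finite combination of derivatives of shifted Riemann zeta functions plus an absolutely convergent series. The second has simple poles and decays rapidly in vertical strips. All poles are at integers, and shifting the contour gives the expansion.

Each summation raises the total degree in the logarithms by at most one. Hence only monomials $z^iL^l$ with $l\le n$ occur, and a trivial estimate gives $i\ge-n(k+1)$. For fixed $z$ the sum is continuous in each $g_i$. Taking the monomials in order of decreasing size, each coefficient is inductively a pointwise limit of continuous linear forms. It is continuous by the Banach--Steinhaus theorem.
\end{proof}

From now on $\Sigma$ denotes the expansion. Define the character $\Phi\colon\cB\to\cR$ by $\Phi(f):=z^{-\deg f}\Sigma(f)$, so that $\Phi[\bk]$ is the expansion of $\Li_\bk(e^{-z})$. Expansions can be integrated term by term, so $\Phi\circ d=\partial\circ\Phi$ with $\partial:=-\frac{\mathrm d}{\mathrm dz}$. As in the usual regularization of MZVs \cite{IKZ} we discard the logarithm, and put $\phi:=\Phi|_{L=0}$. The constant term of a Laurent series is denoted by $\CT$.

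\begin{lemma}\label{lem:CT}
The character $\phi$ takes values in $\cZ((z))$. If $\bk$ is regular, then $\CT\phi[\bk]=\z(\bk)$.
\end{lemma}

\begin{proof}
Consider the $\bQ[(1-t)^{-1}]$-module generated by $1$ and the MPLs with positive arguments. It is stable under $t\frac{\mathrm d}{\mathrm dt}$ and under multiplication by $t/(1-t)$. By partial fractions and integration by parts, its elements vanishing at zero are also stable under $f\mapsto\int_0^tf\,\mathrm dt/t$. So it contains every $\Li_\bk$. The first claim follows from the classical fact that MPLs with positive arguments expand at $t=1$ in $\cZ[[1-t]][\log(1-t)]$.

For the second claim, compare the residues at $s=0$ in
\[
 \Gamma(s)\z(k_1+s,k_2,\ldots,k_n)=\int_0^\infty\Li_\bk(e^{-z})z^{s-1}\mathrm dz.\qedhere
\]
\end{proof}

\subsection{Renormalization of MZVs}

Let $*$ denote convolution on a Hopf algebra.

\begin{theorem}[\cite{CK}]
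Let $\phi$ be a character of a connected graded Hopf algebra with values in $A((z))$, where $A$ is a commutative $\bQ$-algebra. There are unique characters $\phi_\pm$ with $\phi=\phi_-^{*-1}*\phi_+$ such that $\phi_+$ has values in $A[[z]]$ and $\phi_-$ maps the augmentation ideal into $z^{-1}A[z^{-1}]$.
\end{theorem}

We apply this to $(\cB,\sh,\Delta)$ and obtain the character $\z_+:=\phi_+|_{z=0}\colon\cB\to\cZ$. The \emph{renormalized MZVs} are its values $\z_+(\bk):=\z_+([\bk])$. They satisfy the shuffle relations by construction.

To study them we return to $\hD$. Write $(\alpha\star\beta)(F):=\sum\alpha(F')\beta(F'')$ whenever this sum is finite or converges $z$-adically. By Theorem \ref{theo:hopf}\,b),
\begin{align}\label{eq:stars}
 \alpha\star\beta=\alpha*\beta\qquad\text{if $\alpha$ factors through $\cD$.}
\end{align}
Put $\cR^\omega:=z^{-\omega}\bQ[L]$. The map $\partial\colon\cR^\omega\to\cR^{\omega+1}$ is always onto, and it is bijective for $\omega\ne0$.

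\begin{proposition}\label{prop:fact}
There is a character $h\colon\cB\to\cR$ with $h(f)\in\cR^{\omega(f)}$ such that
\[
 \Phi=h\star\rho,\qquad\rho(f):=\sum_{r\ge0}\z_+(d^rf)\frac{(-z)^r}{r!}.
\]
We have $h[1]=-L$, and $h[-a]=a!\,z^{-a-1}$ for $a\ge0$.
\end{proposition}

\begin{proof}
Identify $\cB$ with $\cD\otimes\cC$, and choose free generators of $\cD$ and $\cC$ that are homogeneous for depth and degree. By induction on the depth we construct characters $h$ and $\rho$ with
\[
 h(f)\in\cR^{\omega(f)},\quad\rho(f)\in\bR[[z]],\quad hd=\partial h,\quad\rho d=\partial\rho,\quad\Phi=h\star\rho.
\]
The last sum converges because $\omega(f')\to-\infty$. In depth $n\ge1$ put
\[
 \overline\Phi(f):=\Phi(f)-\sum_{0<\dpt(f')<n}h(f')\rho(f'').
\]
By Lemma \ref{lem:exp} and induction, $\overline\Phi d=\partial\overline\Phi$, and for $u,v$ of positive depth
\begin{align}\label{eq:prod}
 \overline\Phi(u\sh v)=h(u)h(v)+\rho(u)\rho(v).
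\end{align}
We claim that $\overline\Phi(f)\in\cR^{\omega(f)}+\bR[[z]]$. This holds for $f=y\sh u$, by \eqref{eq:prod} if $n\ge2$ and by $\Phi(y)=1/(e^z-1)$ if $n=1$. Moreover, $\partial$ maps $\cR^\omega+\bR[[z]]$ onto $\cR^{\omega+1}+\bR[[z]]$, and its kernel on $\cR$ is $\bR$. So the claim passes from $f$ to $df$ and to $jf$, and holds for all words.

On decomposables define $h$ by multiplicativity. There $hd=\partial h$, by the Leibniz rule. On a generator $f$ define $h(f)$ as follows, in this order.
\begin{itemize}
 \item If $\omega(f)>0$, it is the first component of $\overline\Phi(f)\in\cR^{\omega(f)}\oplus\bR[[z]]$.
 \item If $\omega(f)=0$, it is the first component of $\overline\Phi(f)\in L\bQ[L]\oplus\bR[[z]]$.
 \item If $\omega(f)=-k<0$, it is the unique element of $\cR^{-k}$ with $\partial^kh(f)=h(d^kf)$.
\end{itemize}
Put $\rho:=\overline\Phi-h$. It is multiplicative by \eqref{eq:prod}.

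Now let $f$ be any homogeneous element of depth $n$. If $\omega(f)\ge0$, then $\rho(f)\in\bR[[z]]$, and $h(df)-\partial h(f)=\partial\rho(f)-\rho(df)$ lies in $\cR^{\omega(f)+1}\cap\bR[[z]]=0$. If $\omega(f)=-k<0$, then $\partial^kh(f)=h(d^kf)$, since this holds for generators and for decomposables. Hence $\partial^{k-1}$ kills $h(df)-\partial h(f)\in\cR^{1-k}$, which must vanish. Also $\partial^k\rho(f)=\rho(d^kf)\in\bR[[z]]$, so $\rho(f)\in\bR[[z]]$. This completes the induction, and the values of $h$ in depth one can be read off.

It remains to show that $\rho|_{z=0}=\z_+$; the formula for $\rho$ is then Taylor's. Let $h_0:=h|_{L=0}$. Its restrictions to $\cD$ and $\cC$ give characters $\alpha$ and $\beta$ of $\cB$, factoring through $\cD$ and $\cC$, with $h_0=\alpha\star\beta$. On generators of $\cD$ with $\omega=0$ we have $h_0=0$. So in positive depth $\alpha$ has values in $z^{-1}\bQ[z^{-1}]$, while $\beta$ has values in $z\bQ[z]$. By coassociativity and \eqref{eq:stars},
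\[
 \phi=(\alpha\star\beta)\star\rho=\alpha*(\beta\star\rho).
\]
The triple sum converges, since only finitely many values of $\omega(f_1)$ contribute and $\beta(f_2)\in\bQ z^{-\omega(f_2)}$. By uniqueness of the Birkhoff decomposition, $\phi_+=\beta\star\rho$. Setting $z=0$ finishes the proof.
\end{proof}

Let $f$ have depth two and degree $N\ne-2$. Write the component of depth $(1,1)$ of $\hD f$ as $\sum_af_a[-a]\otimes[a-N]$, with $f_a\in\bQ$. Taking constant terms in $\phi=h_0\star\rho$ gives
\begin{align}\label{eq:depth2}
 \z_+(f)=\CT\phi(f)+\z(-N-1)\sum_{a\ge0}\frac{(-1)^af_a}{a+1}.
\end{align}

\begin{theorem}\label{theo:values}
We have $\z_+(\bk)=\z(\bk)$ at every point of type {\rm(R0)}. At non-positive indices $\z_+$ is the renormalization of \cite{EMS}. At positive indices it is the shuffle regularization with $\z_+(1)=0$.
\end{theorem}

\begin{proof}
The Birkhoff decomposition commutes with restriction to Hopf subalgebras. By Abel's theorem, $\phi$ has no poles on the span of the convergent words, which is a Hopf subalgebra by Theorem \ref{theo:hopf}\,c). So $\phi_+=\phi$ and $\z_+=\z$ there.

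In depth one $\z_+=\CT\phi$, since these words are primitive. The same holds in depth two and odd degree $N>0$, by \eqref{eq:depth2} and the trivial zeros of $\z$. Lemma \ref{lem:CT} now gives the first claim.

On $\cH_0$ our $\phi$ is the character of \cite[\S4.2]{EMS} with $z$ replaced by $-z$, which gives the second claim. Finally $\z_+(1)=0$, and the shuffle algebra of positive words is generated by $[1]$ and the convergent positive words \cite{IKZ}.
\end{proof}

\begin{example}
Let $f=[2,-2]=(x_1^2+x_2^2)/(x_1+x_2)^2$. Then $N=0$, $f_0=1$, and $f_a=0$ for $a>0$. From $\Li_{2,-2}=\frac13\Li_{-1}-\frac12\Li_0+\frac16\Li_1$ we get $\CT\phi(f)=\frac29$. Hence $\z_+(2,-2)=\frac29-\frac1{12}=\frac5{36}$. Table \ref{table} lists further values.
\end{example}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{r|ccccc}
 $k_1\backslash k_2$&$-2$&$-1$&$0$&$1$&$2$\\\hline
 $-1$&$-\frac1{240}$&$\frac1{144}$&$\frac1{12}$&$\frac14$&$-\frac1{12}\z(2)$\\
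 $0$&$0$&$\frac1{24}$&$\frac14$&$0$&$-\frac12\z(2)$\\
 $1$&$-\frac1{24}$&$\frac18$&$-\frac12$&$0$&$-2\z(3)$\\
 $2$&$\frac5{36}$&$-\frac14$&$-\z(2)$&$\z(3)$&$\frac34\z(4)$
\end{tabular}
\medskip
\caption{Values of $\z_+(k_1,k_2)$.}\label{table}
\end{table}

\begin{corollary}\label{cor:all}
Every character $\cB\to\bC$ that agrees with $\z$ at the convergent points equals $\kappa\star\z_+$ for a unique character $\kappa$ of $\cD$, and every $\kappa$ occurs. It agrees with $\z$ on all of {\rm(R0)} if and only if $\kappa$ vanishes on the words of type {\rm(R0)}.
\end{corollary}

\begin{proof}
By Theorem \ref{theo:hopf}, the character group of $\cB$ is the product of those of $\cD$ and $\cC$, and the convergent values prescribe exactly the second component. Now use \eqref{eq:stars}. In depth one, $\kappa\star\z_+=\kappa+\z_+$. Suppose that $\kappa[k]=0$ for $k\le0$, and let $f$ have depth two and odd degree $N>0$. Then the only cross term in $(\kappa\star\z_+)(f)$ is $f_{-1}\kappa[1]\z(-N-1)=0$.
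\end{proof}

\subsection{Obstructions at the remaining regular points}

\begin{theorem}\label{theo:sharp}
Let $\chi\colon\cB\to\bC$ be a character that agrees with $\z$ at the convergent points and at the non-positive points of depth one.
\begin{enumerate}[a)]
 \item At every point of type {\rm(R1)},
 \[
  \chi[\bk]-\z(\bk)=\frac{\z(k_1+k_2-1,k_3,\ldots,k_n)}{1-k_1}>0.
 \]
 \item In type {\rm(R2)}, fix all entries except $k_3$. Then $\chi[\bk]\ne\z(\bk)$ for all large $k_3$.
 \item For all large $k$, the character $\chi$ differs from $\z$ at one or more of the points $(2,-3,k)$, $(3,-4,k)$, $(4,-5,k)$ of type {\rm(R3)}.
\end{enumerate}
\end{theorem}

\begin{proof}
a) The Leibniz rule gives (compare \cite{KS})
\begin{align}\label{eq:leibniz}
 [-a,k_2,\bl]=\sum_{i=0}^a\binom ai[-i]\sh[k_2-a+i,\bl].
\end{align}
Apply $\chi$ and subtract \eqref{eq:hurwitz}. In type (R1), the indices $(k_2-a+i,\bl)$ with $i\ge-1$ are convergent.

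For b) and c), note that a finite sum $\sum_ic_i\z(k-i,\bl)$, with constants $c_i$ not all zero, is a non-zero Dirichlet series in $k$. It therefore does not vanish for large $k$.

b) Let $\bk=(-a,k_2,k,\bl)$ with $k_2-a=-N$, and put $\eta(\bk):=\chi[\bk]-\z(\bk)$. By \eqref{eq:hurwitz} and \eqref{eq:leibniz}, again omitting the terms with $\z(-i)=0$,
\[
 \eta(\bk)=\sum_i\binom ai\z(-i)\,\eta(i-N,k,\bl)+\frac{\z(-N-1,k,\bl)}{a+1}.
\]
The indices on the right are convergent or of type (R1). By a) and \eqref{eq:hurwitz}, the right-hand side equals $\sum_{i=0}^{N+2}c_i\z(k-i,\bl)$ with $c_{N+2}=-1/((a+1)(N+2))\ne0$.

c) Let $k\ge5$ and $w:=2[2,-3,k]-5[3,-4,k]+3[4,-5,k]$. This is the sum over $S_3$ of the permutations of $G\,x_3^{-k}$, where
\[
 G:=(x_2+x_3)(2v^2-5v^3+3v^4),\qquad v:=\frac{x_2+x_3}{x_1+x_2+x_3}.
\]
Write $\chi=\kappa\star\z_+$ as in Corollary \ref{cor:all}. By Proposition \ref{prop:fact},
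\begin{align}\label{eq:diff}
 \CT\phi(w)-\chi(w)=\sum_{\dpt(w')>0}\Big(\CT\big(h_0(w')\rho(w'')\big)-\kappa(w')\z_+(w'')\Big).
\end{align}
Only left factors with $\omega\ge0$ contribute. By the proof of Lemma \ref{lem:exp}(iv), they arise when the unscaled variables in $G\,x_3^{-k}$ are $\{x_1,x_2\}$ or $\{x_2\}$.

The first choice gives terms $u_i\otimes[k-i]$ for $0\le i\le3$, where $u_i$ is independent of $k$ and $\omega(u_i)=3-i$. Each contributes a constant multiple of $\z(k-3)$, and $-\kappa(u_i)\z(k-i)$. The coefficient of $x_3$ in $G$ is $6t^2(1-t)^2(1-2t)$ with $t=x_2/(x_1+x_2)$. It is antisymmetric in $x_1,x_2$, so $u_1=0$.

For the second choice, $G=-x_1+6x_1^2/x_2+O(x_2^{-2})$ as $x_2\to\infty$. This gives the terms $-[0]\otimes([-1]\sh[k])$ and $6[1]\otimes([-2]\sh[k])$. They contribute $\z(-1)\z(k-1)$ and $0$.

Hence \eqref{eq:diff} equals $\sum_{i=0}^3c_i\z(k-i)$ with $c_1=-\frac1{12}$, and is non-zero for large $k$. By Lemma \ref{lem:CT} it would vanish if $\chi$ agreed with $\z$ at all three points.
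\end{proof}

The simplest instance of a) is $\z(0,3)=-\frac12\z(3)-\z(2)$, whereas $[0,3]=[0]\sh[3]$.

\subsection{Renormalization of $q$MZVs}

Let $\psi\colon\cB_{-1}\to\cR$ be the restriction of $\Sigma$, so that $\psi[\bk]_{-1}$ is the expansion of $\ofz_q(\bk)$. Minimal subtraction is unsuitable for positive weights, since it would remove the leading term of $\ofz_q(2)\sim\z(2)z^{-2}$. We therefore factorize $\psi$ with respect to $\hD$, and do not use the coproduct of Theorem \ref{theo:qhopf}.

Call a linear map into $\cR$ \emph{pure} if it sends depth $n$ into $z^{-n}\bR[L]$. Define the character $R\colon\cB\to\bR((z))$ by $R(f):=z^{\deg f}\rho(f)$. The \emph{renormalized $q$MZVs} are the values of the character $\psi_+:=\varepsilon\star R$ of $\cB_{-1}$. Explicitly,
\begin{align}\label{eq:psiplus}
 \psi_+[\bk]_{-1}=\sum_{\mathbf r}b_{\mathbf r}\,\z_+(-\mathbf r)\,z^{r_1+\cdots+r_n},\quad\text{where}\quad
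 e^{-s_1}\prod_{i=1}^n(1-e^{-s_i})^{-k_i}=\sum_{\mathbf r}b_{\mathbf r}s_1^{r_1}\cdots s_n^{r_n}.
\end{align}
Part a) below justifies this definition. Part c) shows that the $q$-series themselves determine $\z_+$, up to a finite renormalization of the logarithmic divergences.

\begin{theorem}\label{theo:q}~
\begin{enumerate}[a)]
 \item There is a pure character $H$ of $\cB_{-1}$ with $\psi=H\star R$.
 \item On $\cH_{-1}$ the character $\psi_+$ is the regular factor in the Birkhoff decomposition of $\psi$, as in \cite[\S4.3]{EMS}. For every integer index,
 \[
  (1-q)^{\wt(\bk)}\,\psi_+[\bk]_{-1}=\z_+(\bk)+O(z).
 \]
 \item Suppose that $\psi=H'\star R'$ with unital linear maps such that $H'$ is pure and $R'(f)\in z^{\deg f}\bR[[z]]$. Then the coefficient of $z^{\deg f}$ in $R'(f)$ is $(\kappa\star\z_+)(f)$, for a unital linear form $\kappa$ supported in $\omega=0$.
\end{enumerate}
\end{theorem}

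We reduce a) to Proposition \ref{prop:fact} by a standard approximation result.

\begin{lemma}\label{lem:dense}
Polynomials are dense in $\cF$.
\end{lemma}

\begin{proof}
Let $\ell$ be a continuous linear form vanishing on polynomials. It is bounded by a multiple of a norm $\max_{r\le N}\sup_xe^{-\epsilon x}|g^{(r)}(x)|$, and extends to the complex $C^N$ functions of finite norm. The function $s\mapsto\ell(e^{-sx})$ is holomorphic for $\operatorname{Re}s>-\epsilon$, and all its derivatives vanish at zero. So $\ell(e^{i\xi x})=0$ for real $\xi$. By Fourier inversion $\ell$ kills the compactly supported elements of $\cF$, which are dense. The Hahn--Banach theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:q}]
a) We construct a pure linear map $H$ on all of $\cG$ with $\Sigma=H\star R$, such that the coefficients of $H[g_1|\cdots|g_n]$ are separately continuous in the $g_i\in x^{-k}\cF$, for every $k$. Put $H(\be):=1$, and in depth $n$ put
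\[
 H(F):=\Sigma(F)-\sum_{\dpt(F')<n}H(F')R(F'').
\]
By induction $H(F')$ has valuation at least $-n$, and $R(F'')$ has valuation at least $\deg F''$. So each coefficient of $H[g_1|\cdots|g_n]$ involves only finitely many $\Delta^r_{a,b}$, in a range that depends on $k$ but not on the $g_i$.

By the recursion \eqref{eq:taylor}, each $\Delta^r_{a,b}[g_1|\cdots|g_n]$ is a fixed finite sum of tensors in which every $g_i$ occurs once. It occurs either through a Laurent coefficient at zero, or through a derivative which is a factor of an entry of the left factor. These operations are continuous. Lemma \ref{lem:asym} and induction thus give separate continuity in depth $n$.

For $f\in\cB$, Proposition \ref{prop:fact} reads $\Sigma(f)=\sum z^{\deg f'}h(f')R(f'')$. Hence
\[
 H(f)=z^{\deg f}h(f)\in z^{-n}\bQ[L].
\]
So for $p\ne-n$ the coefficient of $z^pL^l$ in $H[g_1|\cdots|g_n]$ vanishes whenever all $g_i$ are Laurent polynomials. Applying Lemma \ref{lem:dense} to one argument at a time, we see that it always vanishes. Thus $H$ is pure in depth $n$.

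For $u,v\in\cB_{-1}$, expand both sides of $\psi(u\sh v)=\psi(u)\psi(v)$. By induction on the depth all terms cancel, except $H(u\sh v)$ and $H(u)H(v)$. So $H$ is a character.

b) On $\cH_{-1}$ the characters $\psi$ and $H*\psi_+$ agree, since they agree on the generators of depth one. On these generators $\psi$ is a rational function of $q$, so it is free of $L$, and $\psi_+$ has values in $\bR[[z]]$. Hence $H$ maps them into $\bR z^{-1}$, and $\psi=H*\psi_+$ is the Birkhoff decomposition. The second claim follows from \eqref{eq:psiplus}, whose lowest term has $\mathbf r=-\bk$ and $b_{\mathbf r}=1$.

c) By induction on the depth we construct a unital linear map $U$ on $\cB$ such that
\[
 R'=U\star R,\qquad H=H'\star U,\qquad U(f)\in\bR z^{-\dpt(f)}\cap z^{\deg f}\bR[[z]].
\]
In depth $n$ the first equation defines $U$, and gives $U(f)\in z^{\deg f}\bR[[z]]$. The valuation of $H'(F_1)U(F_2)R(F_3)$ is at least $\deg F_2+\deg F_3-n$. If $F_3$ has positive depth, it is also at least $\deg F_3-n$. By Lemma \ref{lem:exp}(ii) the triple sum converges, so $H\star R=(H'\star U)\star R$. Therefore $H=H'\star U$ in depth $n$.

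The terms of $H'\star U$ with a left factor of positive depth lie in $z^{-n}\bR[L]$. It follows that $(\varepsilon\star U)(F)\in\bR z^{-n}$ for all $F\in\cB_{-1}$ of depth $n$. The expansion of $[\bk]_{-1}$ at the origin is $[\bk]$ plus elements of $\cB$ of higher degree. So any $f\in\cB$ of depth $n$ agrees with the expansion of some such $F$ up to arbitrarily high degree. Hence $U(f)\in\bR z^{-n}$, which completes the induction.

Let $\kappa(f)$ be the coefficient of $z^{\deg f}$ in $U(f)$. It vanishes unless $\omega(f)=0$. Comparing the coefficients of $z^{\deg f}$ in $R'(f)=(U\star R)(f)$ proves the claim.
\end{proof}

\begin{example}
With Euler's constant $\gamma_0$, the classical expansion of the Lambert series is
\[
 \ofz_q(1)\sim\frac{\gamma_0-L}z+\frac14-\frac z{144}+\cdots.
\]
The first term is $H[1]_{-1}$. The rest is $\psi_+[1]_{-1}=\z_+(1)z^{-1}-\frac12\z(0)+\frac1{12}\z(-1)z+\cdots$. In depth two, $\ofz_q(1,0)\sim\z(2)z^{-2}$, so that $(1-q)\ofz_q(1,0)$ diverges. Here \eqref{eq:psiplus} gives
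\[
 \psi_+[1,0]_{-1}=-\frac1{2z}-\frac18+\frac z{144}+\cdots,
\]
with leading coefficient $\z_+(1,0)=-\frac12$.
\end{example}

\end{document}
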